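# The Allen–Cahn equation with boundary contact energy: convergence past singularities, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the gradient flow of Cahn's wetting energy converges, for all times and in every dimension, to the level-set mean curvature flow with Young's contact angle. Every angle in $(0,\pi)$ is allowed, and convergence of the energies is not assumed. The result holds in mean-convex domains for a large class of wall energies, and in all smooth domains if the wall energy creates no barrier against the rupture of thin films. For the linear wall energy, convergence can fail in a domain that is not mean-convex.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain with interior unit normal $\nu$. In Cahn's model of wetting [7], two phases $u\approx\pm1$ fill $\Omega$ and have the energy
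$$\int_\Omega\Big(\frac\varepsilon2|Du|^2+\frac{W(u)}\varepsilon\Big)+\int_{\partial\Omega}\sigma(u).$$
Here $W$ is a double-well potential and $\sigma$ describes the interaction with the wall $\partial\Omega$. With $f=W'$ and $g=\sigma'$, the gradient flow is
$$\begin{cases}\partial_tu^\varepsilon=\Delta u^\varepsilon-\varepsilon^{-2}f(u^\varepsilon)&\text{in }\Omega\times(0,\infty),\\ \varepsilon\,\partial_\nu u^\varepsilon=g(u^\varepsilon)&\text{on }\partial\Omega\times(0,\infty).\end{cases}\tag{1.1}$$

Modica [17] found the limit of the energy as $\varepsilon\to0$. The interface costs $c_0$ per unit area, and the wall costs $\gamma_\pm$ where it meets the phase $\pm1$. The formal analysis of Owen and Sternberg [18] predicts that the interface moves by mean curvature and meets the wall at Young's angle,
$$\cos\theta=(\gamma_--\gamma_+)/c_0,$$
measured inside the phase $+1$. This motion develops singularities. Its continuation is the zero set of the viscosity solution of
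$$\begin{cases}\partial_tv=|Dv|\operatorname{div}(Dv/|Dv|)&\text{in }\Omega\times(0,\infty),\\ \partial_\nu v+\cos\theta\,|Dv|=0&\text{on }\partial\Omega\times(0,\infty).\end{cases}\tag{1.2}$$
The question studied here is whether $u^\varepsilon\to\pm1$ in $\{\pm v>0\}$ for all times.

### 1.1. Main results

Theorem 4.1 gives a positive answer under structural hypotheses on $\sigma$, and identifies the profile of $u^\varepsilon$ up to the wall. The initial interface need not be smooth or meet the wall at the correct angle. For $W=\frac12(1-s^2)^2$, the usual wall energies behave as follows.

- For the cubic energy $\sigma=-\cos\theta\,(s-s^3/3)$, convergence holds in every smooth domain and for every $\theta\in(0,\pi)$. The same is true whenever $|\sigma'|\le c\sqrt{2W}$ on $[-1,1]$ with $c<1$.
- For the Robin energy $\sigma=\frac\beta2(s-s_0)^2$, with $|s_0|<1$ and $\beta>2$, convergence also holds in every smooth domain. Here both phases have nontrivial boundary layers.
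- For the linear energy $\sigma=\lambda s$, one has $2\cos\theta=(1-\lambda)^{3/2}-(1+\lambda)^{3/2}$. Convergence holds in mean-convex domains throughout the partial wetting range $\lambda^2<2\sqrt3-3$.

The restriction on the domain in the last item cannot be dropped. For every $\lambda\neq0$ in that range, Theorem 5.1 gives a planar domain in which a region of one phase survives after (1.2) has removed that phase entirely.

### 1.2. Related work

Without boundary, convergence past singularities is due to Evans, Soner and Souganidis [10]. The case $\sigma=0$ was treated in convex domains by Katsoulakis, Kossioris and Reitich [14]. Barles and Da Lio [3], using the method of Barles and Souganidis [5], treated general domains and boundary conditions that are homogeneous in $Du$. Such conditions prescribe the angle of every level set of $u^\varepsilon$. In (1.1), by contrast, the angle has to emerge from a balance of energies.

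For (1.1), Abels and Moser [1] proved convergence in the plane for angles close to $\pi/2$. Hensel and Moser [12] removed the restriction on the angle for a class of wall energies. Both results give rates, and both hold while a smooth limit flow exists. Hensel and Laux [11] obtained $BV$ solutions in the limit, assuming convergence of the energies. Marshall-Stevens, Takada, Tonegawa and Workman [16] derived a varifold form of the angle condition under non-concentration assumptions at the wall. To my knowledge, unconditional convergence past singularities has remained open for $\theta\ne\pi/2$.

### 1.3. Main ideas

We adapt two ideas from Chang-Lara's work [8] on a transmission problem between an eikonal equation and a uniformly elliptic one.

#### 1.3.1. Strong boundary condition

In [8], a test function is perturbed by $\eta x_n-\alpha x_n^2$. A small change of slope thus buys an arbitrarily large second-order term, and the first-order condition alone governs the interface. Related perturbations are classical for Neumann problems [15].

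We use this device at all scales between $\varepsilon$ and $1$, by adding $\varepsilon^{1/4}\operatorname{dist}(x,\partial\Omega)^{3/4}$ to the test function. This forces a contact with the diffuse interface to occur within distance $O(\varepsilon)$ of the wall. Testing the level sets of $u^\varepsilon$ at intermediate scales is in the spirit of Savin [19].

#### 1.3.2. Reduction to the transversal variables

The second idea in [8] is to take inf-convolutions only in directions parallel to the interface, and then to bring in exact solutions of the elliptic equation. Here a blow-up at the contact point gives an ancient solution in a half-space. Its infimum over translations parallel to the wall depends on two variables. We compare that infimum with a planar energy minimizer by the sliding method [6]. No inner expansion at the contact line is needed.

#### 1.3.3. Challenges and strategies

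Bending in the normal variable has no effect on a test surface tangent to the wall. Such a surface may enclose a thin film of one phase. We show that a sufficiently wide hole in the film spreads. If $\Omega$ is mean-convex, the test surface itself provides the hole. Otherwise the film has to rupture, and whether it does depends on $\sigma$.

### 1.4. Further questions

We do not treat complete wetting, where $|\cos\theta|=1$, and we obtain no rate of convergence. In the setting of Theorem 5.1 the correct limit remains to be identified. It should keep track of which parts of the wall carry a film.

### 1.5. Organization of the paper

Section 2 contains the hypotheses and the analysis of the boundary layers. Section 3 derives the strong boundary condition. Section 4 proves convergence, and Section 5 gives the counterexample.

## 2. Preliminaries

### 2.1. Notation and hypotheses

We fix a smooth function $d$ that is positive in $\Omega$ and equals the signed distance to $\partial\Omega$ near the wall. The mean curvature of the wall is $H=-\Delta d$. We write $x=(x',x_n)$ and $Q_r(x,t)=B_r(x)\times(t-r^2,t)$. Limits in $\varepsilon$ are often taken along sequences, and we pass to subsequences without relabeling.

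The functions $W$ and $\sigma$ are smooth, $W(\pm1)=0<W''(\pm1)$, and $W>0$ elsewhere. Let $k$ be the smooth square root of $2W$ that is positive in $(-1,1)$ and negative outside $[-1,1]$. Then $f=kk'$. Let $q$ solve $q'=k(q)$ with $q(0)=0$, and set
$$K(s)=\int_{-1}^s|k|,\qquad c_0=K(1),\qquad G_\pm(s)=\sigma(s)+|K(s)-K(\pm1)|.$$
Thus $G_+'=g-k$ on $(-1,\infty)$ and $G_-'=g+k$ on $(-\infty,1)$.

Throughout, we assume that there are numbers $s_\pm$ with $\max(s_-,-1)<\min(s_+,1)$ such that:

- **(L)** $G_\pm'(s_\pm)=0<G_\pm''(s_\pm)$, and $G_\pm'$ has no other zero in the closed interval with endpoints $\pm1$ and $s_\pm$.
- **(PW)** $s_\pm$ is the unique minimizer of $G_\pm$ on $[s_-,s_+]$.

We put $\gamma_\pm=G_\pm(s_\pm)$. These are Modica's constants when the minima are global. Since $|G_+-G_-|\le c_0$, hypothesis (PW) gives $|\gamma_+-\gamma_-|<c_0$. Hence Young's law defines $\theta\in(0,\pi)$.

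For the initial data we fix $v_0\in C(\overline\Omega)$ and assume:

- **(I)** $u^\varepsilon(\cdot,0)$ is continuous, takes values in $[-1,1]$, and tends to $\pm1$ uniformly on compact subsets of $\{\pm v_0>0\}\subset\overline\Omega$.

A sub-solution $w$ of (1.1) satisfies $\varepsilon\partial_\nu w\ge g(w)$ on the wall. We use comparison, the strong maximum principle, Hopf's lemma and local parabolic estimates without further comment.

We also need two standard facts about
$$\partial_tU=\Delta U-f(U);\tag{2.1}$$
compare [9, 10]. Fix $\delta_0\in(0,1)$ such that $f'>0$ on $[\pm1-\delta_0,\pm1+\delta_0]$. For either sign,
$$U\ge\pm1-\delta_0\ \text{ in }B_r(x)\times[t-r,t]\quad\Longrightarrow\quad U(x,t)\ge\pm1-Ce^{-cr}.\tag{2.2}$$
Indeed, $z=(\pm1-U)_+$ satisfies $z_t\le\Delta z-cz$.

Next, if $|D\rho|=1$ and $w=q(\rho)-\lambda$ with $\lambda$ constant, then
$$w_t-\Delta w+f(w)=q'(\rho)(\rho_t-\Delta\rho)-\lambda f'(q(\rho))+O(\lambda^2).\tag{2.3}$$
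We have $f'(q)+Cq'\ge c>0$. So there is $c_1>0$ such that $q(\rho)-c_1\kappa$ is a strict sub-solution whenever $\rho_t-\Delta\rho\le-\kappa$ and $\kappa>0$ is small. The symmetric statement holds for super-solutions.

### 2.2. Viscosity solutions

For $p\neq0$ let $F(p,M)=\operatorname{tr}M-Mp\cdot p/|p|^2$, and let $F^*$ and $F_*$ be its semicontinuous envelopes. An upper semicontinuous function is a sub-solution of (1.2) if every smooth $\varphi$ touching it from above at a positive time satisfies $\varphi_t\le F^*(D\varphi,D^2\varphi)$ at the contact point. On the wall, the alternative $\partial_\nu\varphi+\cos\theta|D\varphi|\ge0$ is also allowed. Super-solutions are defined symmetrically.

We use the following known result.

**Theorem 2.1** (Barles [2], Ishii–Sato [13]). *Let $\theta\in(0,\pi)$. A bounded upper semicontinuous sub-solution of (1.2) lies below a bounded lower semicontinuous super-solution if it does so on $\overline\Omega\times\{0\}$. Each $v_0\in C(\overline\Omega)$ is the initial value of a unique continuous solution $v$. Composition with a continuous nondecreasing function preserves sub-solutions and super-solutions.*

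We also use a reduction of Barles and Georgelin [4]. At interior points it suffices to test with functions for which $D\varphi\ne0$, and with functions for which both $D\varphi=0$ and $D^2\varphi=0$.

### 2.3. Boundary layers

For $s>-1$, let $\phi^s$ solve $\phi'=k(\phi)$ on $[0,\infty)$ with $\phi(0)=s$. Put $\phi_+=\phi^{s_+}$, and let $\phi_-$ solve $\phi'=-k(\phi)$ with $\phi(0)=s_-$. Then $\phi_\pm\to\pm1$ exponentially and $\inf(\phi_+-\phi_-)>0$. Both $\phi_\pm(x_n)$ are stationary solutions of
$$\partial_tU=\Delta U-f(U)\ \text{ in }\{x_n>0\},\qquad\partial_nU=g(U)\ \text{ on }\{x_n=0\}.\tag{2.4}$$

Let $\mathcal U$ be the set of solutions of (2.4) defined for all $t\le0$ and satisfying $\phi_-\le U\le\phi_+$. It is compact in $C^{2,1}_{\rm loc}$.

**Lemma 2.2.** *There are functions $\zeta_\pm$, bounded above and below by positive constants, with $\zeta_\pm',\zeta_\pm''\to0$ at infinity and*
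$$\zeta_\pm''-f'(\phi_\pm)\zeta_\pm=-1,\qquad\zeta_\pm'(0)-g'(s_\pm)\zeta_\pm(0)\le-1.$$
*Moreover, there is $\delta\in(0,\delta_0/2)$ such that $\phi_+$ is the only $U\in\mathcal U$ with $U\ge\phi_+-\delta$.*

*Proof.* Since $f'(\phi_\pm)\to f'(\pm1)>0$, the differential equation has a solution tending to $1/f'(\pm1)$. The homogeneous equation has the positive decaying solution $z_\pm(y)=\exp(\pm\int_0^yk'(\phi_\pm))$, for which
$$z_\pm'(0)-g'(s_\pm)z_\pm(0)=-G_\pm''(s_\pm)<0.$$
Adding a large multiple of $z_\pm$ gives $\zeta_\pm$.

For small $a,c>0$, the function $\phi_+-ae^{-c(t-t_1)}\zeta_+$ is a sub-solution of (2.4) for $t\ge t_1$. Take $\delta\le a\inf\zeta_+$, compare with $U$, and let $t_1\to-\infty$. ∎

This $\delta$ is fixed from now on.

**Lemma 2.3.** *Let $s>-1$, and suppose that $s_+$ is the only zero of $G_+'$ in the closed interval with endpoints $s$ and $s_+$. Then the solution of (2.4) starting from $\phi^s$ tends to $\phi_+$ uniformly as $t\to\infty$.*

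*Proof.* If $s<s_+$, then $g(s)<k(s)$ and $\phi^s$ is a sub-solution. If $s>s_+$, it is a super-solution. So the solution converges monotonically to a stationary solution $\phi$ between $\phi^s$ and $\phi_+$. The convergence is uniform because both bounds tend to $1$ at infinity.

The first integral of $\phi''=f(\phi)$ gives $\phi'=k(\phi)$. The boundary condition then gives $G_+'(\phi(0))=0$, so $\phi=\phi_+$. ∎

Let $\Phi_\pm(x_n,t)$ be the solutions of (2.4) starting from $\pm1$. By (L), Lemma 2.3 and its mirror image, $\Phi_\pm(\cdot,t)\to\phi_\pm$ uniformly.

**Lemma 2.4.** *For small $\varepsilon$ the solutions $u^\varepsilon$ are global and uniformly bounded. Moreover:*

(a) *If $v_0(x_0)>0$ and $T>0$, then $u^\varepsilon-\Phi_+(d/\varepsilon,t/\varepsilon^2)\to0$ uniformly for $x$ near $x_0$ and $t\le T\varepsilon^2$.*

(b) *For each $\eta>0$ there is $T$ such that, for small $\varepsilon$ and all $t\ge T\varepsilon^2$,*
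$$\phi_-(d/\varepsilon)-\eta\le u^\varepsilon\le\phi_+(d/\varepsilon)+\eta.$$

*Proof.* Fix a small $a>0$. By Lemma 2.2, $(\phi_++a\zeta_+)(d/\varepsilon)$ is a super-solution of (1.1) for small $\varepsilon$. If $s_+>1$, it lies above the initial data. If $s_+\le1$, then $g(1)\ge0$ by (L), and the constant $1$ is a super-solution. The lower bound is symmetric.

For (a), rescale space by $\varepsilon$ and time by $\varepsilon^2$ around points near $x_0$. Every limit is a bounded solution, in a half-space or in $\mathbb R^n$, with initial value $1$. By uniqueness it is $\Phi_+$ or $1$, respectively.

The same argument applies on all of $\overline\Omega$ to the solution of (1.1) starting from $1$, which dominates $u^\varepsilon$. So for large $T$ we have $u^\varepsilon\le(\phi_++a\zeta_+)(d/\varepsilon)$ at time $T\varepsilon^2$, and hence at all later times. Together with the symmetric bound, this gives (b). ∎

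Suppose that $x_\varepsilon\to x_0$, that $d(x_\varepsilon)/\varepsilon$ is bounded, and that $t_\varepsilon/\varepsilon^2\to\infty$. Let $\bar x_\varepsilon$ be the point of the wall nearest to $x_\varepsilon$. By (b), a subsequence of $u^\varepsilon(\bar x_\varepsilon+\varepsilon x,t_\varepsilon+\varepsilon^2t)$ converges to an element of $\mathcal U$, in coordinates with $e_n=\nu(x_0)$. We call it a *blow-up* at $(x_\varepsilon,t_\varepsilon)$.

## 3. Strong boundary condition

Fix $T_0>0$ such that $\Phi_+(\cdot,t)\ge\phi_+-\delta/2$ for $t\ge T_0$. The region not occupied by the phase $+1$ is
$$A^\varepsilon=\{(x,t)\in\overline\Omega\times[T_0\varepsilon^2,\infty):\ u^\varepsilon(x,t)\le\phi_+(d(x)/\varepsilon)-\delta\}.$$
Let $A$ be the closed set of all limits of points of $A^\varepsilon$ along sequences $\varepsilon\to0$.

We call a vector $p$ *advancing* at a point of the wall if
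$$-|p|<p\cdot\nu<|p|\cos\theta.$$
This means that the wedge $\{p\cdot x<0<\nu\cdot x\}$ has its opening angle in $(\theta,\pi)$.

**Theorem 3.1.** *Let $\psi$ be smooth, and suppose that $\psi|_A$ has a local minimum at $(x_0,t_0)$, where $t_0>0$ and $D\psi\neq0$.*

(i) *If $x_0\in\Omega$, then $\psi_t\le F(D\psi,D^2\psi)$ at $(x_0,t_0)$.*

(ii) *If $x_0\in\partial\Omega$, then $D\psi(x_0,t_0)$ is not advancing.*

The equation does not appear as an alternative in (ii). The proof combines a Liouville theorem at the wall with an interior estimate.

### 3.1. A Liouville theorem

**Proposition 3.2.** *Let $U\in\mathcal U$, and let $p$ be advancing for $\nu=e_n$. Suppose that, for some $C$, we have $U\ge\phi_+-\delta$ in $\{p\cdot x<-C\}$ for all $t\le0$. Then $U\equiv\phi_+$.*

*Proof.* After a rigid motion preserving the half-space, the wedge is $\{x_1+x_n\cot\beta<0\}$ with $\theta<\beta<\pi$. In this proof $(x,y)$ denotes a point of the closed upper half-plane.

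**1. Tangential infimum.** Define
$$V(x,y)=\inf\{U(x_1,x'',y,t):\ x_1\le x,\ x''\in\mathbb R^{n-2},\ t\le0\}.$$
This function is Lipschitz and nonincreasing in $x$. Limits of translates of $U$ give the following property.

$(*)$ For each $(x,y)$ there is $U^*\in\mathcal U$ with $U^*\ge V(x_1,x_n)$ everywhere and $U^*(x,0,y,0)=V(x,y)$.

It follows that $V>\phi_-$. Otherwise the strong maximum principle and Hopf's lemma would give $U^*\equiv\phi_-$, whereas $V\ge\phi_+-\delta$ in the wedge. We also have
$$\phi_+(y)-V(x,y)\to0\quad\text{uniformly as }x+y\cot\beta\to-\infty.\tag{3.1}$$
For bounded $y$ this follows from compactness and Lemma 2.2. For $y\to\infty$ it follows from (2.2).

**2. A planar minimizer.** Let $2a=\cot\theta-\cot\beta>0$. For large $R$, consider the parallelogram
$$D=\{0<y<R,\ |x+y\cot\theta|<aR\}.$$
On its left and top sides, $x+y\cot\beta\le-aR$.

Let $\rho_1$ be the distance to the line containing the right side, and $\rho_2$ the distance to the union of the left and top sides. By translating and truncating $q$, choose uniformly Lipschitz functions $q_R:[0,\infty)\to[-1,1]$ such that
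$$q_R(0)=-1,\qquad q_R=1\text{ on }[R^{1/4},\infty),\qquad\int_0^\infty\Big(\tfrac12(q_R')^2+W(q_R)\Big)\to c_0.$$
Set
$$w_0=\phi_-+(\phi_+-\phi_-)\,\frac{1+q_R(\rho_1)}2\,\big(1-\eta_R(1-\rho_2)_+\big).$$
By (3.1), we can let $\eta_R\downarrow0$ so slowly that $w_0<V$ on the left and top sides. On the right side, $w_0=\phi_-<V$.

Let $w$ minimize
$$E(w)=\int_D\Big(\tfrac12|Dw|^2+W(w)\Big)+\int_{-aR}^{aR}\sigma(w(x,0))\,dx$$
among the functions with $\phi_-\le w\le\phi_+$ that equal $w_0$ on these three sides.

Since both obstacles are solutions, $w$ can be taken to be a stationary solution of (2.4) in $D$. To see this, extend $f$ and $g$ by their values on the obstacles, minimize the resulting functional without constraints, and test its equation with $(w-\phi_+)_+$ and $(\phi_--w)_+$. The function $w$ is continuous on $\overline D$ and smooth up to the open bottom side. The strong maximum principle and Hopf's lemma give $w<\phi_+$ on $\overline D$.

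We now estimate $E(w_0)$. The regions within distance $O(R^{1/4})$ of the corners contribute $O(R^{1/2})$. Outside them, the cutoff along the left and top sides costs $o(R)$, and the transition along the right side costs $c_0+o(1)$ per unit length. The layer $\phi_+$ costs $\gamma_+$ per unit length of the bottom. Therefore
$$E(w)\le E(w_0)\le\frac{c_0R}{\sin\theta}+2aR\gamma_++o(R).\tag{3.2}$$

**3. Sliding.** We claim that $w<V$ on $\overline D$. By (3.1), $w(x,y)<V(x-s,y)$ on $\overline D$ for large $s$. On the three Dirichlet sides this holds for all $s\ge0$.

If the claim fails, take the largest $s\ge0$ at which contact occurs. By $(*)$, a translate of some $U^*$ touches $w$ from above at time $0$, either in $D$ or on the open bottom side. The two solutions then coincide. This contradicts the strict inequality on the top side.

**4. The trace of the minimizer.** We use the calibration argument behind [17]. By (3.2), $\int_DW(w)\le CR$. Choose $L\in[\sqrt R,2\sqrt R]$ with $\int W(w(x,L))\,dx\le C\sqrt R$. Then
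$$\int\operatorname{dist}(w(x,L),\{-1,1\})\,dx=o(R).\tag{3.3}$$

Let $e=-(\sin\theta,\cos\theta)$ and $D'=D\cap\{y>L\}$. We have the identity
$$\tfrac12|Dw|^2+W(w)=\tfrac12\big|Dw-|k(w)|e\big|^2+e\cdot D(K(w)).$$
The divergence theorem and the boundary values of $w$ give
$$\int_{D'}e\cdot D(K(w))=\frac{c_0R}{\sin\theta}+\cos\theta\int_I\big(K(w(x,L))-c_0\big)\,dx+o(R),$$
where $I=\{|x|<aR-L|\cot\theta|\}$. For $x\in I$, the bulk energy on $\{x\}\times(0,L)$ is at least $|K(w(x,L))-K(w(x,0))|$. Combining these facts with (3.2), we get
$$\frac12\int_{D'}\big|Dw-|k(w)|e\big|^2+\int_I\Gamma(w(x,0),w(x,L))\,dx\le o(R),\tag{3.4}$$
where
$$\Gamma(s,b)=\sigma(s)+|K(b)-K(s)|+\cos\theta\,(K(b)-c_0)-\gamma_+.$$

Young's law says exactly that $\Gamma(s,\pm1)=G_\pm(s)-\gamma_\pm$. By (PW), this is nonnegative on $[s_-,s_+]$. So (3.3) shows that the second integral in (3.4) is at least $-o(R)$, and the first is therefore $o(R)$.

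Let $\tau\perp e$ be a unit vector; it is parallel to the lateral sides. By the Cauchy–Schwarz inequality,
$$\int_{D'}|\partial_\tau K(w)|\le\Big(\int_{D'}2W(w)\Big)^{1/2}\Big(\int_{D'}|\partial_\tau w|^2\Big)^{1/2}=o(R).$$
Integrating from the top side gives $\int_I|K(w(x,L))-c_0|\,dx=o(R)$. Returning to (3.4), we obtain
$$\int_I\big(G_+(w(x,0))-\gamma_+\big)\,dx=o(R).$$
By (PW), there are points $x_R\ge aR/2$ with $w(x_R,0)\to s_+$.

Step 3 and the monotonicity of $V$ now give $V(\cdot,0)\ge s_+$. Thus $U\le\phi_+$, with equality on the wall. Hopf's lemma gives $U\equiv\phi_+$. ∎

### 3.2. An interior estimate

**Lemma 3.3.** *Let $\kappa\to0$ along a sequence, and put $\ell=\kappa^{-2/3}$. Let $U_\kappa\ge-1-\delta_0$ solve (2.1) in the closure of $Q_{2\ell}(0,0)$. Let $\Psi_\kappa$ satisfy $\Psi_\kappa(0,0)=0$, $D\Psi_\kappa(0,0)\to p\ne0$, and*
$$\kappa^{-1}D^2\Psi_\kappa\to M,\qquad\kappa^{-1}\partial_t\Psi_\kappa\to a$$
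*uniformly in this cylinder, where $M$ and $a$ are constant. If $U_\kappa\ge1-\delta_0$ in $\{\Psi_\kappa<0\}$ and $a>F(p,M)$, then $\liminf U_\kappa(0,0)\ge1$.*

*Proof.* After rotating and normalizing, we may assume $D\Psi_\kappa(0,0)=-e_n$. Let $M'$ be the block of $M$ in the variables $x'$, so that $a>\operatorname{tr}M'$. Put
$$h=\kappa\ell^2=\kappa^{-1/3},\qquad P_0=\kappa\big(\tfrac12M'x'\cdot x'+at\big).$$
Since $\kappa\ell\to0$, Taylor's formula shows that $U_\kappa\ge1-\delta_0$ where $x_n\ge P_0+o(h)$.

For small $\mu>0$, the function
$$P=P_0+\mu\kappa(|x'|^2-t)-\mu h/2$$
satisfies $P_t-\Delta P\ge2\mu\kappa$. Let $\rho(\cdot,t)$ be the signed distance to the graph of $P(\cdot,t)$, positive above it. The graph has curvatures $O(\kappa)$, and slope $o(1)$ for $|x'|=O(\ell)$. So in
$$Z=\{|x'|\le\ell,\ |x_n|\le\ell,\ -\ell^2\le t\le0\}$$
the function $\rho$ is smooth, $\rho=(1+o(1))(x_n-P)$, and $\rho_t-\Delta\rho\le-\mu\kappa$. By (2.3), $w=q(\rho)-c_1\mu\kappa$ is a sub-solution in $Z$.

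Consider a point of the parabolic boundary of $Z$.

- If $x_n\le P-\mu h/4$, then $w\le-1+Ce^{-ch}-c_1\mu\kappa$, while $U_\kappa\ge-1-Ce^{-c\ell}$ by (2.2).
- Otherwise $x_n\ge P_0+\mu h/4$. Then (2.2) gives $U_\kappa\ge1-Ce^{-ch}$, while $w\le1-c_1\mu\kappa$.

In both cases $w\le U_\kappa$ for small $\kappa$. By comparison,
$$U_\kappa(0,0)\ge q(\mu h/4)-c_1\mu\kappa\to1.\qquad∎$$

### 3.3. Proof of the strong boundary condition

We bend test functions by adding
$$b_\varepsilon(x,t)=\varepsilon^{1/4}\big(d(x)^{3/4}+t^{3/8}\big),$$
which tends to zero locally uniformly. The term in $t$ serves to treat the initial time.

**Lemma 3.4.** *Let $(x_\varepsilon,t_\varepsilon)\in A^\varepsilon$ and $r_\varepsilon\in(0,1]$ satisfy $x_\varepsilon\to x_0$, $t_\varepsilon/\varepsilon^2\to\infty$ and $r_\varepsilon/\varepsilon\to\infty$. Suppose that*
$$r_\varepsilon^{-1}\big[\psi_\varepsilon(x_\varepsilon+r_\varepsilon x,\,t_\varepsilon+r_\varepsilon^2t)-\psi_\varepsilon(x_\varepsilon,t_\varepsilon)\big]\to\psi\quad\text{in }C^{2,1}(\overline{Q_1(0,0)}).$$
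*At the origin, assume that $p=D\psi\ne0$ and $\psi_t>F(p,D^2\psi)$. If $x_0\in\partial\Omega$, assume also that $p$ is advancing at $x_0$.*

*Then, for small $\varepsilon$, there is a point of $A^\varepsilon\cap Q_{r_\varepsilon}(x_\varepsilon,t_\varepsilon)$ at which $\psi_\varepsilon+b_\varepsilon$ is smaller than at $(x_\varepsilon,t_\varepsilon)$.*

*Proof.* Suppose that the conclusion fails along a sequence. Put $y=d(x_\varepsilon)/\varepsilon$, $T=t_\varepsilon/\varepsilon^2$, and
$$\Psi(x,t)=\varepsilon^{-1}\big[(\psi_\varepsilon+b_\varepsilon)(x_\varepsilon+\varepsilon x,t_\varepsilon+\varepsilon^2t)-(\psi_\varepsilon+b_\varepsilon)(x_\varepsilon,t_\varepsilon)\big].$$
Points of the rescaled cylinder at which $\Psi<0$ correspond to points outside $A^\varepsilon$.

**Case 1: $y$ is bounded.** Let $U$ be a blow-up at $(x_\varepsilon,t_\varepsilon)$. Since $(x_\varepsilon,t_\varepsilon)\in A^\varepsilon$, we have $U\not\equiv\phi_+$.

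In the coordinates of the blow-up, $\Psi$ converges to $p\cdot x+x_n^{3/4}$ plus a constant. For any $\eta>0$ we have $x_n^{3/4}\le\eta x_n+C_\eta$. Hence $U\ge\phi_+-\delta$ in a wedge $\{(p+\eta e_n)\cdot x<-C\}$. For small $\eta$ the vector $p+\eta e_n$ is advancing, which contradicts Proposition 3.2.

**Case 2: $y\to\infty$.** Let
$$\kappa=\varepsilon/r_\varepsilon+y^{-5/4}+T^{-5/8},\qquad\ell=\kappa^{-2/3}.$$
Then $\ell=o(r_\varepsilon/\varepsilon)$, $\ell\le y^{5/6}$ and $\ell^2\le T^{5/6}$. So the rescaled solution solves (2.1) in $Q_{2\ell}(0,0)$. It is at least $-1-\delta_0$ there, by Lemma 2.4(b). It is at least $1-\delta_0$ where $\Psi<0$.

We may assume that the three terms of $\kappa$, divided by $\kappa$, converge to $m_1,m_2,m_3\ge0$, whose sum is $1$. If $x_0\in\Omega$, then $m_2=0$. We have $D\Psi(0,0)\to p$ and, uniformly in $Q_{2\ell}(0,0)$,
$$\kappa^{-1}D^2\Psi\to M=m_1D^2\psi(0,0)-\tfrac3{16}m_2\,\nu\otimes\nu,\qquad\kappa^{-1}\Psi_t\to a=m_1\psi_t(0,0)+\tfrac38m_3.$$
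An advancing vector is not parallel to $\nu$. Therefore
$$a-F(p,M)=m_1\big(\psi_t-F(p,D^2\psi)\big)+\tfrac3{16}m_2\Big(1-\frac{(p\cdot\nu)^2}{|p|^2}\Big)+\tfrac38m_3>0.$$
Lemma 3.3 gives $\liminf u^\varepsilon(x_\varepsilon,t_\varepsilon)\ge1$. This contradicts $(x_\varepsilon,t_\varepsilon)\in A^\varepsilon$. ∎

Taking $\psi_\varepsilon=p\cdot x+t/r_\varepsilon$ with a suitable $p$ gives the following.

**Corollary 3.5.** *If $(x_\varepsilon,t_\varepsilon)$ and $r_\varepsilon$ are as in Lemma 3.4, then $A^\varepsilon$ meets $Q_{r_\varepsilon}(x_\varepsilon,t_\varepsilon)$ for small $\varepsilon$.*

*Proof of Theorem 3.1.* Suppose that (i) or (ii) fails. In the second case we follow [8] and replace $\psi$ by $\psi+\eta d-\alpha d^2$, with $\eta>0$ small and then $\alpha$ large. The local minimum persists, the gradient remains advancing, and now $\psi_t>F(D\psi,D^2\psi)$.

In both cases, make the minimum strict by adding $|x-x_0|^4+|t-t_0|^2$. Along a sequence, the minimum of $\psi+b_\varepsilon$ over the part of $A^\varepsilon$ in a fixed compact neighborhood is attained at points tending to $(x_0,t_0)$. This contradicts Lemma 3.4, with $r_\varepsilon$ a small constant. ∎

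## 4. Convergence

We consider the following two alternative hypotheses.

- **(MC)** $H\ge0$ on $\partial\Omega$.
- **(NB)** $G_+'<0$ on $(-1,s_+)$ and $G_-'>0$ on $(s_-,1)$. At each of the points $\pm1$ where $g$ vanishes, $|g'|<|k'|$.

Hypothesis (NB) says that a film of one phase, lying between the wall and the other phase, meets no energy barrier as it thins.

**Theorem 4.1.** *Assume (L), (PW), (I), and at least one of (MC) and (NB). Let $v$ be the solution of (1.2) with initial value $v_0$. Then*
$$u^\varepsilon-\phi_\pm(d/\varepsilon)\to0$$
*uniformly on compact subsets of $\{(x,t)\in\overline\Omega\times(0,\infty):\pm v(x,t)>0\}$.*

*In particular, $u^\varepsilon(\cdot,t)\to\operatorname{sign}v(\cdot,t)$ in $L^1(\Omega)$ whenever $\{v(\cdot,t)=0\}$ has measure zero.*

We prove this by showing that $-\mathbf 1_A$ is a super-solution of (1.2). After Theorem 3.1, it remains to treat the initial time, test functions with vanishing gradient, and test surfaces tangent to the wall.

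### 4.1. Initial data and vanishing gradients

**Lemma 4.2.** *Let $\psi$ be smooth and $0\le t_1<t_2$. At every zero of $\psi$ in $\overline\Omega\times[t_1,t_2]$, assume that $D\psi\ne0$ and $\psi_t>F(D\psi,D^2\psi)$. At zeros on the wall, assume also that $D\psi$ is advancing.*

*If $t_1>0$, suppose that $\psi>0$ on $A\cap\{t=t_1\}$. If $t_1=0$, suppose that $\psi(\cdot,0)>0$ on $\{v_0\le0\}$. Then $\psi\ge0$ on $A\cap\{t_1\le t<t_2\}$.*

*Proof.* Otherwise the compact set $A^\varepsilon\cap\{\psi+b_\varepsilon\le0,\ t_1\le t\le t_2\}$ is nonempty along a sequence. Let $(x_\varepsilon,t_\varepsilon)$ be an earliest point of it. These points converge to some $(\bar x,\bar t)\in A$ with $\psi(\bar x,\bar t)\le0$.

If $t_1>0$, then $\bar t>t_1$. If $t_1=0$, then $t_\varepsilon/\varepsilon^2\to\infty$, by Lemma 2.4(a) and the choice of $T_0$.

Take $r_\varepsilon$ to be a small constant. If $\psi(\bar x,\bar t)=0$, we contradict Lemma 3.4. If $\psi(\bar x,\bar t)<0$, we contradict Corollary 3.5. ∎

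**Corollary 4.3.**

(a) *$A\cap\{t=0\}\subset\{v_0\le0\}$.*

(b) *Suppose that $\psi|_A$ has a local minimum at $(x_0,t_0)\in\Omega\times(0,\infty)$, where $D\psi=0$ and $D^2\psi=0$. Then $\psi_t(x_0,t_0)\le0$.*

*Proof.* (a) Let $v_0(x_0)>0$. We apply Lemma 4.2 to $|x-z|^2-r^2+2nt$, with $r$ small and $t_2\ll r^2$. If $x_0\in\Omega$, take $z=x_0$. If $x_0\in\partial\Omega$, take $z=x_0+\alpha r\nu(x_0)$ with $|\cos\theta|<\alpha<1$. At zeros on the wall, the normal component of the unit gradient is then close to $-\alpha$, so the gradient is advancing. Since the function is negative at $(x_0,0)$, this point is not in $A$.

(b) Suppose that $\psi_t(x_0,t_0)>0$. For small $r$, the set $A$ misses $\overline B_{r\sqrt{2n+1}}(x_0)$ at time $t_0-r^2$. Apply Lemma 4.2 to $|x-x_0|^2+2n(t-t_0)-r^2$ on $[t_0-r^2,\,t_0+r^2/(4n)]$. It gives $(x_0,t_0)\notin A$, a contradiction. ∎

### 4.2. Thin films

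Fix $x_0\in\partial\Omega$ and $t_0>0$. Near $x_0$ we use coordinates $(x',d)$, where $x'$ denotes geodesic normal coordinates, centered at $x_0$, of the nearest point of the wall.

**Lemma 4.4.** *Fix $\Lambda,C_0>0$ and a small $d_0>0$. Let $\xi_\varepsilon\to0$, $\tau_\varepsilon\to t_0$ and $\sqrt\varepsilon\le r_\varepsilon^-\le r_\varepsilon^+\to0$. Put $r(t)=\Lambda\sqrt{t-\tau_\varepsilon}$ and*
$$Z_\varepsilon=\{|x'-\xi_\varepsilon|\le2r(t),\quad0\le d\le d_0,\quad r_\varepsilon^-\le r(t)\le r_\varepsilon^+\}.$$
*Suppose that every point of $A^\varepsilon\cap Z_\varepsilon$ satisfies $r(t)\ge2r_\varepsilon^-$ and $d\le C_0r(t)^2$. Then, for small $\varepsilon$, every such point satisfies $|x'-\xi_\varepsilon|\ge r(t)/2$.*

*Proof.* Choose $N>0$ with $N/\sqrt{1+N^2}>|\cos\theta|$. Then choose $\alpha$ with $2\alpha/(1+N^2)>n-2+\Lambda^2/2$. Let
$$\psi_\varepsilon=|x'-\xi_\varepsilon|-r(t)-Nd-\frac{\alpha d^2}{r(t)}-\varepsilon^{1/4}\tau_\varepsilon^{3/8}.$$
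Uniformly on $A^\varepsilon\cap Z_\varepsilon$,
$$\psi_\varepsilon+b_\varepsilon=|x'-\xi_\varepsilon|-(1+o(1))\,r(t).\tag{4.1}$$

If the conclusion fails, let $(x_\varepsilon,t_\varepsilon)$ be an earliest point of $A^\varepsilon\cap Z_\varepsilon$ at which $\psi_\varepsilon+b_\varepsilon\le0$. Put $r_\varepsilon=r(t_\varepsilon)$, so that $r_\varepsilon\ge2r_\varepsilon^-$. By (4.1), we may assume that $(x_\varepsilon'-\xi_\varepsilon)/r_\varepsilon\to\omega$ with $|\omega|\le1$. For a small constant $c$, the part of $Q_{cr_\varepsilon}(x_\varepsilon,t_\varepsilon)$ over $\overline\Omega$ lies in $Z_\varepsilon$.

If $|\omega|<1$ and $c$ is small enough, then (4.1) and the minimality of $t_\varepsilon$ show that this cylinder misses $A^\varepsilon$. This contradicts Corollary 3.5.

If $|\omega|=1$, the rescalings of $\psi_\varepsilon$ by $r_\varepsilon$ converge near the origin to
$$\psi=|x'+\omega|-\sqrt{1+\Lambda^2t}-Nx_n-\frac{\alpha x_n^2}{\sqrt{1+\Lambda^2t}}.$$
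At the origin, the gradient $(\omega,-N)$ is advancing, and
$$\psi_t-F(D\psi,D^2\psi)=-\frac{\Lambda^2}2-(n-2)+\frac{2\alpha}{1+N^2}>0.$$
This contradicts Lemma 3.4 at the scale $cr_\varepsilon$. ∎

**Lemma 4.5.** *Assume (MC) or (NB). If $\psi|_A$ has a local minimum at $(x_0,t_0)$ and $D\psi=-\nu$ there, then $\psi_t\le F(D\psi,D^2\psi)$ at that point.*

*Proof.* Suppose the contrary. By the implicit function theorem, $A\subset\{d\le S(x',t)\}$ near $(x_0,t_0)$, where $S$ is smooth, $S(0,t_0)=0$ and $DS(0,t_0)=0$. With $a=S_t(0,t_0)$ and $M=D^2S(0,t_0)$, our assumption reads
$$a>\operatorname{tr}M+H(x_0).\tag{4.2}$$

In a fixed neighborhood we have $A^\varepsilon\subset\{d\le S+\omega_\varepsilon\}$ for some $\omega_\varepsilon\downarrow0$. Take points $(x_\varepsilon,t_\varepsilon)\in A^\varepsilon$ tending to $(x_0,t_0)$. Let $h=h_\varepsilon\to0$ so slowly that
$$\omega_\varepsilon+\varepsilon+|x_\varepsilon-x_0|^2+|t_\varepsilon-t_0|=o(h^2),$$
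and put $\tau_\varepsilon=t_0-h^2$.

**1. The test surface provides a hole.** Suppose that $\frac12M\xi\cdot\x i<a$ for some $\xi\in\mathbb R^{n-1}$. We apply Lemma 4.4 with
$$\xi_\varepsilon=h\xi,\qquad\Lambda=4(|\xi|+1),\qquad r_\varepsilon^-=ch,\qquad r_\varepsilon^+=2\Lambda h.$$
If $c$ is small, then $S+\omega_\varepsilon<0$ on the part of $Z_\varepsilon$ where $r(t)\le2r_\varepsilon^-$. On all of $Z_\varepsilon$ we have $S+\omega_\varepsilon\le Ch^2\le C_0r(t)^2$. So the hypotheses of the lemma hold, but $(x_\varepsilon,t_\varepsilon)$ violates its conclusion.

Hence no such $\xi$ exists, which means that $a\le0$ and $M\ge0$. By (4.2), $H(x_0)<0$. This finishes the proof under (MC). From now on we assume (NB). Then $g(-1)\le0$, and so $u^\varepsilon\ge-1$.

**2. A barrier that reaches the wall.** Choose $a'<a$ and $M'>M$ with $a'>\operatorname{tr}M'+H(x_0)$. Set
$$P(x',t)=\tfrac12M'x'\cdot x'+a'\min(t-\tau_\varepsilon,0)\ \ge0.$$
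Let $\rho$ be the signed distance to $\{d=P(\cdot,t)\}$, positive where $d>P$. We work in
$$Y=\{|x'|\le r_0,\quad0\le d\le r_0,\quad t_0-r_0^2\le t\le t_0+3h^2\},$$
with $r_0$ small and fixed. In $Y$ the function $\rho$ is comparable to $d-P$, and $\rho\le d$. Since $P_t\ge a'$, there is $\mu>0$ such that $\rho_t-\Delta\rho\le-\mu$ for $t\neq\tau_\varepsilon$. On the wall, $\partial_\nu\rho$ is as close to $1$ as we wish if $r_0$ is small.

We claim that, for $L$ large and $\lambda=c\varepsilon$ with $c$ small,
$$w=q(\rho/\varepsilon-L)-\lambda\zeta(d/\varepsilon)$$
is a sub-solution of (1.1) in $Y$. Here $\zeta\equiv1$ if $g(-1)<0$, and $\zeta=\zeta_-$ if $g(-1)=0$.

In the first case the interior inequality follows from (2.3). On the wall, $w$ is close to $-1$, so $\varepsilon\partial_\nu w\ge0>g(w)$.

In the second case, (L) gives $s_-=-1$ and $\phi_-\equiv-1$. With $q$ evaluated at $\rho/\varepsilon-L$,
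$$\varepsilon^2(w_t-\Delta w)+f(w)\le-\mu\varepsilon q'+\lambda\big(\zeta''-f'(q)\zeta\big)+O(\varepsilon^2).$$
Where $q$ is near $-1$, Lemma 2.2 bounds $\zeta''-f'(q)\zeta$ above by a negative constant. The same holds where $q$ is near $1$, because $d/\varepsilon\ge\rho/\varepsilon$ is then large and $\zeta''$ is small. Elsewhere $q'$ is bounded below, and the first term dominates if $c$ is small. On the wall,
$$\varepsilon\partial_\nu w-g(w)=\big[k(q)\partial_\nu\rho-g(q)\big]-\lambda\big[\zeta'(0)-g'(q)\zeta(0)\big]+O(\varepsilon^2).$$
For $L$ large and $r_0$ small, the first bracket is nonnegative because $g'(-1)<k'(-1)$. The second bracket is at most $-1/2$. This proves the claim.

Next we compare $w$ with $u^\varepsilon$ on the rest of the parabolic boundary of $Y$. Where $|x'|=r_0$ or $t=t_0-r_0^2$, we have $P\ge\max(S,0)+c_2r_0^2$ for some small $c_2>0$. At a point of that boundary there are two possibilities.

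- If $d\le P-c_2r_0^2/2$, then $w\le-1\le u^\varepsilon$ for small $\varepsilon$.
- Otherwise the point is at a fixed positive distance from both $A$ and the wall. This includes the points with $d=r_0$. Then (2.2) gives $u^\varepsilon\ge1-Ce^{-c'/\varepsilon}\ge w$.

By comparison, $u^\varepsilon\ge w$ in $Y$.

**3. The film ruptures.** The last inequality gives $\rho\le C\varepsilon$ on $A^\varepsilon\cap Y$. Therefore
$$d\le C(|x'|^2+\varepsilon)\quad\text{on }A^\varepsilon\cap Y\cap\{t\ge\tau_\varepsilon\}.\tag{4.3}$$

For small $\varepsilon$, this set has no point with $|x'|\le4\sqrt\varepsilon$. Indeed, a blow-up $U$ at such points would satisfy $U\not\equiv\phi_+$ and
$$U\ge q(x_n-L')=\phi^s(x_n)$$
for some large $L'$, where $s=q(-L')\in(-1,s_+)$. By (NB), Lemma 2.3 applies to this $s$. Comparison from arbitrarily early times then gives $U\equiv\phi_+$, a contradiction.

Together with (4.3), this verifies the hypotheses of Lemma 4.4 for $\xi_\varepsilon=0$, $\Lambda=1$, $r_\varepsilon^-=\sqrt\varepsilon$ and $r_\varepsilon^+=2h$. Once more, $(x_\varepsilon,t_\varepsilon)$ violates its conclusion. ∎

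### 4.3. Proof of Theorem 4.1

Let $\mathbf 1_A-\psi$ have a local maximum at $(x_0,t_0)$, with $t_0>0$. To prove that $-\mathbf 1_A$ is a super-solution, we must show that at this point
$$\psi_t\le F^*(D\psi,D^2\psi),\qquad\text{or else}\qquad x_0\in\partial\Omega\ \text{ and }\ \partial_\nu\psi\ge\cos\theta\,|D\psi|.$$

Outside $A$ this is clear, because $\mathbf 1_A$ is locally constant. At a point of $A$, the restriction $\psi|_A$ has a local minimum.

In the interior, the property follows from Theorem 3.1(i), Corollary 4.3(b) and the Barles–Georgelin reduction. On the wall, suppose that $\partial_\nu\psi<\cos\theta|D\psi|$. Then $D\psi\neq0$, and Theorem 3.1(ii) forces $D\psi=-|D\psi|\nu$. After normalizing $\psi$, Lemma 4.5 gives the first alternative.

For $\eta>0$, let $\chi$ be continuous and nondecreasing, with $\chi=-1$ on $(-\infty,0]$ and $\chi=0$ on $[\eta,\infty)$. By Corollary 4.3(a), $\chi(v)\le-\mathbf 1_A$ at time $0$. Theorem 2.1 extends this to all times, so $A\subset\{v<\eta\}$. Letting $\eta\to0$ gives $A\subset\{v\le0\}$.

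Thus, for small $\varepsilon$, we have $u^\varepsilon>\phi_+(d/\varepsilon)-\delta$ in a fixed neighborhood of any compact subset of $\{v>0,\ t>0\}$. Consider a sequence of points in such a subset. If $d/\varepsilon$ stays bounded, every blow-up equals $\phi_+$ by Lemma 2.2. If $d/\varepsilon\to\infty$, then $u^\varepsilon\to1$ by (2.2) and Lemma 2.4(b). This proves the assertion for the phase $+1$.

The hypotheses are invariant under replacing $u$, $v$, $W(s)$, $\sigma(s)$, $\theta$ by $-u$, $-v$, $W(-s)$, $\sigma(-s)$, $\pi-\theta$. This gives the assertion for the phase $-1$. ∎

## 5. A counterexample

The next result applies to $\sigma(s)=\lambda s$ with $\lambda>0$ in the partial wetting range. The case $\lambda<0$ follows by exchanging the phases.

**Theorem 5.1.** *Assume (L), (PW), $g(-1)>0$ and $g(1)\ge0$. Then there are a smooth bounded domain $\Omega\subset\mathbb R^2$, a nonempty open set $O\subset\Omega$, and data satisfying (I), such that*
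$$v>0\ \text{ on }\overline\Omega\times[2,3],\qquad\text{but}\qquad u^\varepsilon\to-1\ \text{ in }O\times[2,3].$$

*Proof.* In polar coordinates, let
$$\Omega=\{1+m^{-3/2}\cos m\vartheta<|x|<4\},$$
where $m$ is a large integer. On the inner wall, $\nu\cdot x>|\cos\theta|\,|x|$. Near a point $x_*$ of that wall with $\cos m\vartheta=-1$, the domain $\Omega$ is strictly convex.

Take $v_0=\min(|x|^2-4,5)$. Choose initial data equal to $-1$ for $|x|\le2-\varepsilon$ and to $1$ for $|x|\ge2+\varepsilon$.

**1. The level-set flow.** The function $|x|^2+2t-4$ solves the interior equation, and satisfies the sub-solution inequality on the inner wall. Its truncation at height $5$ is constant near the outer wall, so it is a sub-solution of (1.2). Theorem 2.1 gives $v>0$ for $t\ge2$.

**2. A persistent film.** Since $g(1)\ge0$, we have $u^\varepsilon\le1$. Since $g(-1)>0$, we can choose $s_1>-1$, close to $-1$, with
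$$\min_{[-1,s_1]}g>\max_{[-1,s_1]}k.\tag{5.1}$$
Fix $p\in(k(s_1),g(s_1))$ and solve
$$w''+\mu w'=f(w),\qquad w(0)=s_1,\qquad w'(0)=p.$$
For $\mu=0$ we have $(w')^2=k(w)^2+p^2-k(s_1)^2$. So $w$ reaches $1$ at a finite point $y_1$, with $w'>0$ on $[0,y_1]$. The same remains true for a small $\mu>0$, which we fix.

For small $\varepsilon$, the function $w(d/\varepsilon)$ is a super-solution of (1.1) in the collar $\{d\le\varepsilon y_1\}$ of the inner wall. Indeed, $(\mu-\varepsilon\Delta d)w'\ge0$ and $p<g(s_1)$. By comparison,
$$u^\varepsilon\le s_1\quad\text{on the inner wall, for all }t\ge0.\tag{5.2}$$

**3. A persistent pocket.** Let $l(x)=(x-x_*)\cdot\nu(x_*)$. For small $\eta>0$, the component $P$ of $\Omega\cap\{l<3\eta\}$ adjacent to $x_*$ is a small cap. It is bounded by an arc of the inner wall and a segment of $\{l=3\eta\}$.

By (2.3), for small $c>0$ the function
$$\bar w=q\Big(\frac{l-2\eta+\eta t/3}{\varepsilon}\Big)+c\varepsilon$$
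is a strict super-solution of the interior equation. For small $\varepsilon$, it exceeds $u^\varepsilon$ on $\overline P$ at time $0$, and on the segment at all times.

A first contact between $u^\varepsilon$ and $\bar w$ would therefore lie on the arc. By (5.2), both $u^\varepsilon$ and $u^\varepsilon-c\varepsilon$ would belong to $(-1,s_1]$ at that point. We would also have
$$g(u^\varepsilon)=\varepsilon\partial_\nu u^\varepsilon\le\varepsilon\partial_\nu\bar w\le k(u^\varepsilon-c\varepsilon),$$
which contradicts (5.1). Thus $u^\varepsilon\le\bar w$ in $P$.

Together with Lemma 2.4(b), this gives $u^\varepsilon\to-1$ in $O=P\cap\{l<\eta\}$ for $0<t\le3$. ∎
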